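# Equivariant h-cobordism spaces for compact Lie groups: functoriality, transfers and splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact Lie group $G$ we make the space of smooth equivariant h-cobordisms into an $\infty$-functor. It is covariant for embeddings and has coherent transfers for smooth bundles with closed fibres. We split its stabilization naturally over the conjugacy classes of closed subgroups, and deduce a stable parametrized h-cobordism theorem for compact Lie groups. The formula known for finite groups is false for every group of positive dimension, and we give its replacement.

## 1. Introduction

Let $\mathcal H_G(M)$ be the space of smooth equivariant h-cobordisms on a compact $G$-manifold $M$, trivial over $\partial M$. Put
$$\mathcal H^\infty_G(M)=\operatorname{colim}_V\mathcal H_G(M\times D(V)),$$
where $V$ runs over the representations in a complete universe. We omit $G$ when it is trivial. We write $WH=N_GH/H$, and $M_{(H)}$ for the set of points of orbit type $(H)$.

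### Previous results

The best previous results are due to Goodwillie, Igusa, Malkiewich and Merling. They assume that **$G$ is finite**.

* By [GIMM1, Theorems 1.1 and 1.2], $\mathcal H_G$ is an $\infty$-functor on embeddings, and $\mathcal H_G^\infty$ extends to all $G$-spaces. For $G=1$ see also Pieper [Pi].
* By [GIMM2, Theorems 1.1 and 1.2], there is a natural splitting $\mathcal H_G^\infty(X)\simeq\prod_{(H)}\mathcal H^\infty(X^H_{hWH})$.
* By [GIMM2, Theorem 1.3], which builds on [MM] and [WJR], there is a fibre sequence
$$\mathcal H_G^\infty(M)\to\Omega^\infty(\Sigma^\infty_GM_+)^G\to\Omega^\infty A^G(M).\tag{1}$$
Here $A^G(M)$ is the $K$-theory spectrum of retractive $G$-spaces over $M$.

For groups of positive dimension, the equivariant s-cobordism theorems [AK, Lü] describe $\pi_0$. The geometric transfer along a single bundle is classical [BL], but such transfers are not part of the functor of [GIMM1].

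### New results

From now on **$G$ is any compact Lie group**. A *span* from $M$ to $N$ is a diagram $M\leftarrow Z\to N$ of smooth $G$-maps whose left leg is a bundle with closed, possibly empty, fibres. It is a *correspondence* if its right leg is an embedding. Embeddings, correspondences and spans form $\infty$-categories
$$\mathrm{Man}_G\to\mathrm{Corr}_G\to\mathrm{Span}_G,$$
defined in §2. Let $\mathcal S$ and $\mathcal S_G$ be the $\infty$-categories of spaces and of genuine $G$-spaces.

**Theorem A.** *The spaces $\mathcal H_G(M)$ form a functor $\mathcal H_G:\mathrm{Corr}_G\to\mathcal S$. A bundle $Z\to M$ induces the geometric transfer $E\mapsto E\times_MZ$. An embedding induces stabilization by its normal bundle, followed by trivial extension. For finite $G$ the latter map is homotopic to the map of [GIMM1].*

**Theorem B.**

1. *$\mathcal H^\infty_G$ extends to a functor $\mathcal S_G\to\mathcal S$ that preserves filtered colimits.*
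2. *On manifolds it also extends to $\mathrm{Span}_G$, and there it lifts to connective spectra.*
3. *For finite $G$, the transfers define a genuine $G$-spectrum $\mathbb H_G(M)$, functorial on $\mathrm{Span}_G$, with $\Omega^\infty\mathbb H_G(M)^K\simeq\mathcal H_K^\infty(M)$ for all $K\le G$.*

Write $\prod'$ for the weak product, the filtered colimit of the finite subproducts.

**Theorem C.** *There is an equivalence, natural in $X\in\mathcal S_G$,*
$$\mathcal H_G^\infty(X)\simeq{\prod_{(H)}}'\ \mathcal H^\infty(X^H_{hWH}),$$
*where $(H)$ runs over all conjugacy classes of closed subgroups.*

For example, $\mathcal H^\infty_{S^1}(*)\simeq\mathcal H^\infty(*)\times\prod'_{n\ge1}\mathcal H^\infty(\mathbb{CP}^\infty)$.

Let $\mathrm{Orb}(X)=\coprod_{(H)}X^H_{hWH}$. This is the moduli space of $G$-orbits with a map to $X$.

**Theorem D.** *For every countable $G$-CW complex $X$ there is a fibre sequence*
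$$\mathcal H_G^\infty(X)\to\Omega^\infty\Sigma^\infty_+\mathrm{Orb}(X)\to\Omega^\infty A^G(X).$$
*If $\dim G>0$, no fibre sequence of the form (1) exists for the free orbit $M=G$.*

For finite $G$ the two middle terms agree, by the tom Dieck splitting. Corollary 9.2 adds an explicit stable range.

To my knowledge, Theorems A–D are new for every group of positive dimension, and the coherent transfers of Theorems A and B are new even for $G=1$. The proofs do not use the theorems of [GIMM1, GIMM2].

Three things are not claimed. We compare our functor with that of [GIMM1] only on objects and homotopy classes of maps. We do not assert naturality in Theorem D. We do not compare the $G$-spectrum $\mathbb H_G(M)$ with the $K$-theoretic one in [MM].

### Method and credit

We realize an h-cobordism as a submanifold lying over $M\times[0,\infty)$. Stabilization and transfer then both become preimage under a map
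$$(y,t)\mapsto(p(y),\,q(y)+t),$$
where $q$ is fibrewise a Morse–Bott function. Preimages compose strictly, so no corners need smoothing and no coherences need choosing.

Our encasings and tubes adapt the encasing functions and round bundles of [GIMM1]. Adding a quadratic form is the usual stabilization in parametrized Morse theory [Ig]. The sheaf technique comes from [MW]. Working one orbit type at a time follows [BQ, Lü, GIMM2].

## 2. Conventions

### Manifolds

Subgroups are closed, and representations are finite-dimensional and orthogonal. Fix a complete universe $\mathcal U$ and put $J=[0,\infty)$. All subsets, maps, metrics and cutoff functions are invariant or equivariant, except for local defining maps of submanifolds. Components of a manifold may have different dimensions. Parameter manifolds $S$ have trivial action and no boundary.

We use the standard equivariant theorems on slices, principal orbits, collars, tubular neighbourhoods, smooth approximation and embeddings in representations [Br]. Smooth $G$-manifolds are $G$-CW complexes, finite when compact [Il]. So $G$-homotopy equivalences between them, called *$G$-equivalences*, are detected on fixed sets.

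We replace each compact $G$-manifold $\bar M$ by its interior $M$, and call such interiors *tame*. Corners of $\bar M$ can be rounded, so products of tame manifolds are tame. A tame manifold has finitely many orbit types and embeds in a representation. A collar gives it a *shrinking*: an isotopy of open embeddings $s_t:M\to M$ with $s_0=\mathrm{id}$ and $s_1(M)$ relatively compact.

If $H$ is a maximal isotropy group of $M$, then $M_{(H)}$ is a closed submanifold. Both it and its complement are tame; for the complement, remove a tubular neighbourhood of $\bar M_{(H)}$ from $\bar M$. By induction all strata, and their orbit spaces, are tame.

**Patching.** A map that embeds a closed set $Y$ and is a local diffeomorphism along $Y$ is an open embedding near $Y$. We use this standard fact in the following way.

Let $\psi_0,\psi_1$ be germs, along a closed neat submanifold $Y$, of open embeddings over $S$ into $S\times N$ or $S\times N\times J$, with $N$ tame. Suppose they agree on $Y$ and induce the same isomorphism of normal bundles. Embed $N$ in a representation. For a cutoff function $\lambda$, form $\lambda\psi_0+(1-\lambda)\psi_1$ and apply the tubular retraction onto $N$. Along $Y$ the derivative of the result is $\lambda\,d\psi_0+(1-\lambda)\,d\psi_1$, which is invertible. The boundary is preserved. So the result is again such a germ.

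### Families

For a sheaf of sets or a stack of groupoids $\mathfrak F$ on parameter manifolds, let $|\mathfrak F|$ be the realization of $[n]\mapsto\mathfrak F(\mathbb A^n)$, where $\mathbb A^n=\{\sum x_i=1\}\subset\mathbb R^{n+1}$. Realization preserves finite products and turns smooth homotopies into homotopies.

We use the following case of [MW, Proposition 2.17]. For a sheaf of sets $F$, the group $\pi_n(|F|,z)$ consists of the elements of $F(S^n)$ equal to $z$ near the base point, modulo concordance relative to the base point. Likewise $\pi_0|F|$ is $F(*)$ modulo concordance.

**Lemma 2.1.** *Let $f:\mathfrak F\to\mathfrak F'$ be a map of stacks.*

(a) *If $f$ is faithful and has the following property, then $|f|$ is an equivalence.*

> **(L)** For $y\in\mathfrak F'(S)$ and compact sets $A\subset B\subset S$, every lift of $y$ defined near $A$ agrees near $A$ with a lift defined near $B$.

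(b) *If every section of a sheaf $F$ lies locally in one of a directed family of subsheaves $F_\alpha$, then $\operatorname{colim}|F_\alpha|\simeq|F|$.*

(c) *Suppose every object of every $\mathfrak F'(\mathbb A^n)$ is isomorphic to a constant family. Then $|\mathfrak F'|\simeq\coprod_{[y]}B|\mathrm{Aut}(y)|$. The homotopy fibre of $|f|$ over $y$ is the realization of the stack of pairs $(x,\ f(x)\cong y)$.*

*Proof.* (a) First let both be sheaves of sets. Surjectivity on $\pi_n$ is (L) for $*\subset S^n$. Injectivity is (L) for
$$(S^n\times\{0,1\})\cup(*\times[0,1])\subset S^n\times[0,1].$$
The case of $\pi_0$ is the same without base points.

In general, write $\mathfrak F'$ as a colimit of representables $S$ in presheaves of spaces. Then $f$ is the colimit of the maps $\mathfrak F\times_{\mathfrak F'}S\to S$. These are maps of sheaves of sets satisfying (L), and realization preserves colimits of presheaves.

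(b) This follows from the description of $\pi_n$ and the compactness of $S^n\times[0,1]$.

(c) The groupoid $\mathfrak F'(\mathbb A^n)$ is equivalent to $\coprod_{[y]}B\,\mathrm{Aut}(y)(\mathbb A^n)$. The part of $\mathfrak F(\mathbb A^n)$ over the summand of $y$ is the homotopy quotient of the fibre by $\mathrm{Aut}(y)(\mathbb A^n)$. Realization commutes with bar constructions. ∎

### The three categories

The objects are the tame $G$-manifolds. A family of spans is a diagram $S\times M\leftarrow Z\to S\times N$ over $S$, where $Z$ has no boundary and the left leg is a proper submersion. Spans compose by fibre product. Realizing the stacks of spans gives the mapping spaces of $\mathrm{Span}_G$.

For $\mathrm{Corr}_G$ we require $Z$ to be a submanifold of $S\times N$, not necessarily closed. Correspondences form sheaves of sets and compose strictly. For $\mathrm{Man}_G$ we require in addition that the left leg be a diffeomorphism. Shrinkings show that $\mathrm{Man}_G$ is equivalent to the category of compact $G$-manifolds and embeddings.

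## 3. A model for the h-cobordism space

A submanifold of a manifold with boundary is *neat* if it is locally the zero set of a map $f$ to some $\mathbb R^k$ such that both $f$ and its restriction to the boundary are submersions.

**Definition 3.1.** An *embedded h-cobordism* on a tame manifold $M$ is a closed neat submanifold $E\subset M\times J\times V$, for some representation $V\subset\mathcal U$, with two properties.

* **(H1)** The projection $\rho=(r,h):E\to M\times J$ is proper. Over the complement of a compact set $C\subset M\times J$, called a *support*, $E$ coincides with $M\times J\times0$.
* **(H2)** The maps $r:E\to M$ and $r:\partial E\to M$ are $G$-equivalences.

The *top* is $\partial E=h^{-1}(0)$. The *bottom* is $M\times\{R\}$ for large $R$.

A family over $S$ is a subset of $S\times M\times J\times\mathcal U$ with such fibres. Locally on $S$, it must be a fibrewise neat submanifold, proper over $S\times M\times J$, with a single $V$ and a single support. Families form a sheaf $H_G(M)$. We put $\mathcal H_G(M)=|H_G(M)|$, based at $M\times J\times0$.

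We compare this with the usual definition. An *abstract cobordism* on $M$ is a $G$-manifold with boundary $E$, together with the germ at infinity of a diffeomorphism $c$ from $M\times J$ to $E$. Thus $c$ is defined outside compact sets and matches up neighbourhoods of infinity. It is an *h-cobordism* if the inclusions of the top and the bottom are $G$-equivalences.

Families are smooth bundles, locally trivial together with $c$. By Ehresmann's argument, local triviality is automatic if $E$ and $\partial E$ submerse onto $S$ and the complement of the image of $c$ is proper over $S$. Parallel transport trivializes every family over $\mathbb A^n$.

Let $\mathfrak H_G(M)$ be the stack of abstract h-cobordisms. Identify $J$ with $[0,1)$ and use $c$ to add back $\bar M\times1\cup\partial\bar M\times[0,1]$. This turns abstract h-cobordisms into the usual ones on $\bar M$, with a germ of a collar along the bottom and sides. By Lemma 2.1(c),
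$$|\mathfrak H_G(M)|\simeq\coprod_{[E]}B|\mathrm{Aut}(E)|$$
is the usual h-cobordism space, as in [GIMM1, §4].

An *encasing* of $E$ is a smooth map $\rho=(r,h):E\to M\times J$, inverse to $c$ near infinity, such that $h^{-1}(0)=\partial E$ and $dh\neq0$ there. Let $\mathfrak H^\rho_G(M)$ be the stack of encased h-cobordisms.

**Proposition 3.2.** *The forgetful maps $H_G(M)\to\mathfrak H^\rho_G(M)\to\mathfrak H_G(M)$ realize to equivalences.*

*Proof.* We check (L), working over a relatively compact neighbourhood of $B$.

For the first map, a lift is a map $u:E\to\mathcal U$ that vanishes near infinity, is finite-dimensional locally on $S$, and makes $(\rho,u)$ an embedding on each fibre. Let $u_0$ be a lift near $A$, with values in $V$. Choose:

* a compact set $C\subset M\times J$ outside which $\rho$ is a fibrewise diffeomorphism;
* a function $\chi$ on $E$ equal to $1$ near $\rho^{-1}C$ and to $0$ near infinity;
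* an embedding $e$ of a neighbourhood of $\operatorname{supp}\chi$ in a representation in $\mathcal U$ orthogonal to $V$;
* functions $\lambda,\mu:S\to[0,1]$ with $\lambda=0$ near $A$, with $\mu=1$ near $\lambda^{-1}(0)$, and with $\mu$ supported where $u_0$ is defined.

Put
$$u=\mu u_0+\lambda\chi e.\tag{2}$$
Where $\lambda=0$ this is $u_0$. Where $\lambda>0$, the map $(\rho,\lambda\chi e)$ is already a proper injective immersion on each fibre. So $u$ is the required lift.

For the second map, the conditions on $h$ are convex, so $h$ extends by a partition of unity. To extend $r$, choose compact manifold neighbourhoods $A'\subset B'$ of $A$ and $B$, with $r$ given near $A'$. Let $M_0$ be the complement of a small open collar in $\bar M$, and put
$$L=(M\times J)\setminus(\operatorname{int}M_0\times[0,R)).\tag{3}$$
For $M_0$ and $R$ large, $c$ is defined near $B'\times L$ and the given $r$ is standard near $c(A'\times L)$.

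The set $L$ deformation retracts to the bottom. Hence the inclusion
$$c(B'\times L)\cup E|_{A'}\subset E|_{B'}$$
is a $G$-cofibration and a $G$-equivalence, so it has a retraction. This extends $r$ continuously. Smooth the extension without changing it near $A$ or near infinity. ∎

## 4. Proof of Theorem A

**Definition 4.1.** A *tube* from $M$ to $N$ is a triple $\tau=(T,p,q)$. Here $T\subset N$ is open, and $p:T\to M$ and $q:T\to J$ are smooth maps satisfying the following conditions.

* **(T1)** $p$ is a submersion and $(p,q):T\to M\times J$ is proper.
* **(T2)** On each fibre of $p$, the function $q$ has no critical points outside $Z=q^{-1}(0)$.
* **(T3)** $Z$ is a submanifold and $p|_Z$ is a submersion. Along $Z$, the kernel of the Hessian of $q$ is the tangent space of $Z$.

A family of tubes is a tube from $S\times M$ to $S\times N$ over $S$. Every tube has an underlying correspondence $M\leftarrow Z\subset N$.

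The composite of $\tau_1$ from $M$ to $N$ and $\tau_2$ from $N$ to $P$ is
$$\tau_2\tau_1=\big(p_2^{-1}T_1,\ \ p_1p_2,\ \ q_1p_2+q_2\big).$$
This is a tube. Condition (T1) holds because addition $J^2\to J$ is proper. At a fibrewise critical point, restriction to the fibre of $p_2$ gives $q_2=0$. Then $dq_2=0$, so (T2) for $\tau_1$ gives $q_1p_2=0$. This proves (T2). The zero set is $(p_2|_{Z_2})^{-1}Z_1$. The Hessian there is a sum of two positive semidefinite forms, and the intersection of their kernels is the tangent space of the zero set. This proves (T3).

Composition is strictly associative, with identities $(M,\mathrm{id},0)$. We obtain a simplicial category $\mathrm{Tube}_G$ and a functor $\mathrm{Tube}_G\to\mathrm{Corr}_G$.

**Lemma 4.2.** *The tubes over a correspondence $M\leftarrow Z\subset N$ are exactly those of the following form. There are a Euclidean $G$-vector bundle $\pi:\nu\to Z$ and an open embedding $\psi:\nu\to N$ extending the inclusion of $Z$, with*
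$$T=\psi(\nu),\qquad p\psi=p\pi,\qquad q\psi(v)=|v|^2.$$
*The same holds in families.*

*Proof.* Such data clearly define a tube. Conversely, let a tube be given. The exponential maps of the fibres of $p$ give the germ of a tubular neighbourhood $\psi$ of $Z$ with $p\psi=p\pi$. Give $\nu$ the metric $\frac12\operatorname{Hess}q$.

Taylor's formula with integral remainder gives $q\psi(v)=\langle\alpha(v)v,v\rangle$, where $\alpha(v)$ is symmetric, depends equivariantly on $v$, and satisfies $\alpha(0)=1$. After the coordinate change $v\mapsto\alpha(v)^{1/2}v$, we have $q\psi(v)=|v|^2$ near the zero section.

By (T2) and a partition of unity, there is a vector field $\xi$ on $T$ with $dp(\xi)=0$ and $dq(\xi)=2q$ that agrees with the Euler field near $Z$. Its flow $\Phi$ is complete by (T1). The formula $v\mapsto\Phi_t\psi(e^{-t}v)$, for $t\gg0$, extends the germ to an injective local diffeomorphism $\nu\to T$ with the required properties. It is onto because $q$ is proper on each fibre of $p$, so every backward flow line enters the domain of the germ.

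No tameness was used, so the argument applies to families. ∎

**Proposition 4.3.** *The functor $\mathrm{Tube}_G\to\mathrm{Corr}_G$ is an equivalence.*

*Proof.* It is the identity on objects. We check (L) on morphisms. Let $Z\subset S\times N$ be a family of correspondences, with normal bundle $\nu$. By Lemma 4.2, a tube near $A$ is given there by a metric on $\nu$ and an open embedding $\psi_0$ of $\nu$ inducing the identity on normal bundles. Extend the metric, keeping it unchanged near $A$.

The exponential map of $N$ gives the germ $\psi_1$ of a tubular neighbourhood over all of $S$. Patch $\psi_0$ and $\psi_1$ with a function on $S$ that equals $1$ on a neighbourhood $O$ of $A$. The result $\psi$ is an open embedding on a neighbourhood $D$ of the zero section, and it equals $\psi_0$ on $\nu|_O$. Since it is a map over $S$, it is an open embedding on $D\cup\nu|_O$.

Choose a smooth function $\eta:Z\to J$, vanishing over a neighbourhood of $A$, with $\{\eta|v|^2<1\}\subset D\cup\nu|_O$. Then
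$$v\mapsto\psi\big(v/\sqrt{1+\eta|v|^2}\big)$$
is an open embedding of all of $\nu$. It defines the required tube. ∎

For an embedded h-cobordism $E$, write $E(x,t)\subset\mathcal U$ for its fibre over $(x,t)\in M\times J$. For a tube $\tau$ from $M$ to $N$, define $\tau_*E\subset N\times J\times\mathcal U$ by
$$(\tau_*E)(y,t)=\begin{cases}E\big(p(y),\,q(y)+t\big)&y\in T,\\ \{0\}&y\notin T.\end{cases}\tag{4}$$
By inspection, $(\tau_2\tau_1)_*=\tau_{2*}\tau_{1*}$ and $\mathrm{id}_*=\mathrm{id}$.

**Proposition 4.4.** *$\tau_*E$ is an embedded h-cobordism on $N$. The same holds for families of $\tau$ and $E$.*

*Proof.* The map $\phi:T\times J\to M\times J$ given by $\phi(y,t)=(p(y),q(y)+t)$ is a proper submersion. The part $E'$ of $\tau_*E$ over $T$ is $(\phi\times1)^{-1}E$.

If $f$ is a local defining map for $E$, then $f\circ(\phi\times1)$ is a submersion. So is its restriction to the boundary $t=0$. Indeed, where $q>0$ the map $(p,q)$ is a submersion by (T2), and where $q=0$ the image of $d(p,q)$ is the tangent space of $M\times0$. Hence $E'$ is neat.

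Also $E'$ is proper over $T\times J$ and has the compact support $\phi^{-1}(C)$. So its trivial extension $\tau_*E$ is a closed neat submanifold satisfying (H1). These arguments apply fibrewise in families.

For (H2), identify $T$ with $\nu$ by Lemma 4.2. Then
$$E'=\{(e,v)\in E\times_M\nu:\ |v|^2\le h(e)\},$$
with equality on $\partial E'$. Let $S(\nu)$ be the unit sphere bundle. The maps $Z\to M$ and $S(\nu)\to M$ restrict on all fixed sets to proper submersions, hence to fibre bundles. So base change along them preserves $G$-equivalences.

Scaling $v$ deformation retracts $E'$ onto $E\times_MZ$. Hence $E'\to T$ is a $G$-equivalence. The map $(e,v)\mapsto(e,\sqrt{h(e)}\,v)$ identifies $\partial E'$ with the pushout of
$$\partial E\times_MZ\longleftarrow\partial E\times_MS(\nu)\longrightarrow E\times_MS(\nu).$$
The right arrow is a $G$-cofibration and a $G$-equivalence. Hence $\partial E\times_MZ\to\partial E'$ is a $G$-equivalence, and so is $\partial E'\to T$.

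Finally let $C'\subset T$ be the projection of $\phi^{-1}(C)$. The maps $\tau_*E\to N$ and $\partial(\tau_*E)\to N$ are $G$-equivalences over the open sets $T$ and $N\setminus C'$, and over their intersection. So they are $G$-equivalences. ∎

**Proof of Theorem A.** Formula (4) defines a simplicial functor $\mathrm{Tube}_G\to\mathrm{sSet}$. By Proposition 4.3 it gives a functor on $\mathrm{Corr}_G$, and by Proposition 3.2 it has the right values. A bundle $p:Z\to M$ has the tube $(Z,p,0)$, which acts by $E\mapsto E\times_MZ$. For an embedding, the description of $E'$ above is stabilization by the normal bundle.

It remains to compare with [GIMM1] for finite $G$. There an h-cobordism $E$ carries a smooth double $\bar E$ with a reflection, and a map $(r,h):\bar E\to\bar M\times[-1,1]$ commuting with the reflections. Give $E^\sharp=\bar E/C_2$ the smooth structure whose functions are the even smooth functions on $\bar E$. Delete its sides and attach $M\times[1,\infty)$. Then $(r,h^2)$ is an encasing in our sense. A bicollar of the top, which is a contractible choice, identifies $E^\sharp$ with $E$ after reparametrizing the interval.

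By [GIMM1, §5.2], the nontrivial part of the doubled stabilization $\mathrm{St}^\nu(\bar E)$ is
$$\{(e,v,t)\in(E\times_M\nu)\times\mathbb R:\ |v|^2+t^2=h(e)^2\}.$$
Its coordinates along the cone locus are $(n,v,t)$, with $n$ in the top of $E$. Passing to the quotient by the reflection replaces $t$ by $t^2$. So $(\mathrm{St}^\nu E)^\sharp\cong\tau_*(E^\sharp)$, where $\tau$ extends the given disc bundle. This isomorphism is canonical and holds in families, so the two stabilization maps are homotopic. ∎

We record two evident properties. First,
$$\mathcal H_G(M\sqcup N)=\mathcal H_G(M)\times\mathcal H_G(N),\qquad\mathcal H_G(\emptyset)=*.\tag{5}$$
The projection to $\mathcal H_G(M)$ is induced by the correspondence $M\sqcup N\leftarrow M=M$, and the inclusion of this factor is induced by $M\subset M\sqcup N$. Second, for manifolds $Q$ with trivial action, $\mathcal U^G\subset\mathcal U$ gives a natural map $\mathcal H(Q)\to\mathcal H_G(Q)$.

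## 5. Stabilization

Let $a:\mathrm{Man}_G\to\mathcal S_G$ and $b:\mathrm{Corr}_G\to\mathrm{Span}_G$ be the evident functors. Write $a_!$ and $b_!$ for left Kan extension.

**Lemma 5.1.** *For tame $P$ and $M$, projection to $M$ gives equivalences*
$$\operatorname{colim}_{V\subset\mathcal U}\mathrm{Corr}_G(P,M\times V)\simeq\mathrm{Span}_G(P,M),$$
$$\operatorname{colim}_{V\subset\mathcal U}\mathrm{Man}_G(P,M\times V)\simeq\mathrm{Map}_G(P,M).$$

*Proof.* By Lemma 2.1(b), the first colimit is the realization of the sheaf of families that lie, locally on $S$, in some $M\times V$. A lift to this sheaf of a span $S\times P\leftarrow Z\xrightarrow{f}S\times M$ is a map $u:Z\to\mathcal U$, finite-dimensional locally on $S$, such that $(f,u)$ is an embedding. We check (L).

Let $O$ be a relatively compact neighbourhood of $B$. Parallel transport along a shrinking of $P$ identifies $Z|_{O\times P}$ with the relatively compact set $Z|_{O\times s_1P}$. So $Z|_{O\times P}$ has an embedding $e$ in a representation. We take this representation orthogonal to the image of the given lift $u_0$.

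With $\lambda,\mu$ as in (2), put $u=\mu u_0+\lambda e$. Then $(f,u)$ is an embedding over $\{\lambda>0\}$ and over the interior of $\{\mu=1\}$. These open sets cover $O$, which proves (L).

The same argument with $Z=S\times P$, followed by smooth approximation, proves the second statement. ∎

**Corollary 5.2.** *For a functor $F:\mathrm{Man}_G\to\mathcal S$ and tame $M$,*
$$a_!F(M)\simeq\operatorname{colim}_VF(M\times V).$$
*The same formula computes $b_!F$ for a functor $F$ on $\mathrm{Corr}_G$. The functor $a_!F$ preserves filtered colimits. A map $a_!F\to a_!F'$ is an equivalence if it is one on tame manifolds.*

*Proof.* Let $\hat F$ be the colimit-preserving extension of $F$ to presheaves. Then $a_!F(X)=\hat F(\mathrm{Map}_G(a(-),X))$. For $X=M$, Lemma 5.1 identifies this presheaf with the colimit of the presheaves represented by the $M\times V$. This gives the formula, and the argument for $b$ is identical.

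Tame manifolds are compact objects of $\mathcal S_G$, so $a_!F$ preserves filtered colimits. Every $G$-space is a filtered colimit of finite $G$-CW complexes. Each of these is an equivariant neighbourhood retract in a representation [tD, §5.2], hence a retract of a tame manifold. This proves the last statement. ∎

We define $\mathcal H^\infty_G=a_!\mathcal H_G$. Since $M\times V$ is the interior of $\bar M\times D(V)$, Corollary 5.2 proves Theorem B(1).

## 6. Orbit types

Let $\mathrm{Man}^{(H)}_G\subset\mathrm{Man}_G$ be the full subcategory of manifolds all of whose orbits have type $(H)$. Let $\mathrm{Pure}_G$ be the full subcategory of finite disjoint unions of such manifolds, for varying $H$.

**Lemma 6.1.** *For $P\in\mathrm{Man}_G^{(H)}$, the transfer along $P\to P/G$ gives a natural equivalence*
$$\mathcal H(P/G)\to\mathcal H_G(P/G)\to\mathcal H_G(P).$$

*Proof.* The correspondences $P/G\leftarrow P=P$ commute strictly with embeddings in $\mathrm{Man}_G^{(H)}$. So the composite is natural by Theorem A.

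Let $E$ be an encased h-cobordism on $P$. Each component of $E$ meets the bottom, so it contains an open set of points of type $(H)$. By the principal orbit theorem, every isotropy group of $E$ contains a conjugate of $H$. Because of the map $r$, it is also contained in one. So all orbits have type $(H)$, and $r$ is bijective on each orbit.

It follows that $E/G$ is an encased h-cobordism on $P/G$ and that $E\cong(E/G)\times_{P/G}P$. Thus pullback is an equivalence of stacks $\mathfrak H^\rho(P/G)\to\mathfrak H^\rho_G(P)$. Apply Proposition 3.2. ∎

Put $M^\delta=\coprod_{(H)}M_{(H)}$, and let $\epsilon:M^\delta\to M$ be the tautological injective immersion.

**Lemma 6.2.** *The inclusion $i:\mathrm{Pure}_G\to\mathrm{Man}_G$ has the right adjoint $M\mapsto M^\delta$. The counit is represented by the embedding $\epsilon s_1$, where $s_t$ is a shrinking of $M^\delta$.*

*Proof.* Precomposition with the end of a shrinking turns a family of injective immersions into a family of embeddings. This is a homotopy inverse to the inclusion of embeddings into injective immersions. So we may use injective immersions as the morphisms of $\mathrm{Man}_G$.

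An equivariant injection preserves isotropy groups. Hence each family of injective immersions from a pure manifold to $M$ factors uniquely through $\epsilon$. ∎

The counit induces a natural map
$$\sigma_M:\mathcal H_G(M^\delta)\to\mathcal H_G(M).$$
By (5) and Lemma 6.1, its source is $\prod_{(H)}\mathcal H(M_{(H)}/G)$.

For $x\in M$, let $N_x$ be the normal space at $x$ to the stratum containing $x$. We say that $M$ satisfies the *gap condition* if
$$\dim N_x^K\notin\{1,2\}\quad\text{for all }x\in M\text{ and all }K\le G_x.$$
This condition passes to invariant open subsets.

Let $H$ be a maximal isotropy group of $M$, and put $Z=M_{(H)}$. An h-cobordism $E$ on $M$ retracts to $M$, so none of its isotropy groups properly contains $H$. Therefore $E_{(H)}=G/H\times_{WH}E^H$ is a closed neat submanifold of $E$, and it is an h-cobordism on $Z$. This defines a map
$$\mathrm{res}:\mathcal H_G(M)\to\mathcal H_G(Z).$$
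It sends $\mathcal H_G(M\setminus Z)$ to the base point.

**Proposition 6.3.** *The map from $\mathcal H_G(M\setminus Z)$ to the homotopy fibre of $\mathrm{res}$ over the base point is an equivalence onto a union of components. It is an equivalence if $M$ satisfies the gap condition.*

*Proof.* We use abstract h-cobordisms. By Lemma 2.1(c), the homotopy fibre is $|\mathfrak F_0|$, where $\mathfrak F_0$ is the stack of h-cobordisms $E$ with a trivialization $j_0:Z\times J\cong E_{(H)}$ agreeing with $c$ near infinity.

Let $\mathfrak F_1$ record in addition the germ along $Z\times J$ of an open embedding $j$ of $M\times J$ into $E$ that extends $j_0$. We require the germs of $j$ and $c$ to agree outside a compact subset of $Z\times J$, locally uniformly in families.

*Step 1: the map $\mathfrak F_1\to\mathfrak F_0$ satisfies (L).* Choose $A'\subset B'$ and $L$ as in (3). For $L$ small enough, the given germ and $c$ together define a germ $j$ along
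$$Y=(A'\times Z\times J)\cup\big(B'\times(L\cap(Z\times J))\big).$$
Its derivative identifies, over $Y$, the normal bundle of $S\times Z\times J$ with that of $E_{(H)}$.

The set $Y$ is a $G$-deformation retract of $B'\times Z\times J$. So this bundle isomorphism extends over $B'\times Z\times J$. Make the extension smooth, keeping it unchanged near $A$ and near infinity. Fibrewise tubular neighbourhoods on the two sides realize it by the germ of an open embedding $j'$. Patch $j^{-1}$ and $(j')^{-1}$, using a cutoff that selects $j^{-1}$ near $A$ and near infinity. This gives the required lift.

*Step 2: $\mathfrak H_G(M\setminus Z)$ is an open and closed substack of $\mathfrak F_1$.* Let $(E,j)$ be an object of $\mathfrak F_1$. For small $L$, the germs $c$ and $j$ agree on their overlap and properly embed the closed set $L\cup(Z\times J)$. So they define an open embedding of a neighbourhood of that set. This embedding is a germ at infinity for
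$$E'=E\setminus E_{(H)},$$
making $E'$ a cobordism on $M\setminus Z$. The construction works in families, and trivial extension recovers $(E,j)$ from $E'$.

Thus $\mathfrak H_G(M\setminus Z)$ is equivalent to the substack of $\mathfrak F_1$ on which $E'$ is an h-cobordism. Families of cobordisms are locally trivial, so this condition is open and closed. This proves the first assertion.

*Step 3: under the gap condition, $E'$ is always an h-cobordism.* Fix $K\le G$. The manifold $(E')^K$ is obtained from $E^K$ by deleting $Z^K\times J$, whose codimension at $(x,t)$ is $\dim N_x^K$.

The pieces of codimension $0$ are whole components of $E^K$, together with their tops and bottoms. Discard them. The other pieces have codimension at least $3$. Deleting them changes neither $\pi_0$ nor $\pi_1$ of $E^K$, of its top, or of its bottom. So the inclusions of the top and the bottom of $(E')^K$ are isomorphisms on $\pi_0$ and $\pi_1$.

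For a small neighbourhood $U$ of $Z$, the space $E^K$ is the union of the open sets $(E')^K$ and $U^K\times J$. Their intersection is $(U\setminus Z)^K\times J$. By Mayer–Vietoris, the homology of $(E')^K$ relative to its top or bottom, with any local coefficients, equals that of $E^K$. The latter vanishes. By Whitehead's theorem, both inclusions into $(E')^K$ are equivalences. ∎

If $M=M_1\times\mathbb R$ with $M_1$ tame, an orientation-preserving embedding $\mathbb R\sqcup\mathbb R\to\mathbb R$ and (5) make $\mathcal H_G(M)$ a homotopy associative H-space. The maps $\sigma_M$, $\mathrm{res}$ and $\mathcal H_G(M\setminus Z)\to\mathcal H_G(M)$ are then H-maps.

**Theorem 6.4.** (a) *For every tame $M$, the map $\Omega\sigma_M$ is an equivalence.*

(b) *Suppose that $M=M_1\times\mathbb R$ satisfies the gap condition, and that all components of $M^\delta/G$ have dimension at least $5$. Then $\sigma_M$ is an equivalence of grouplike H-spaces.*

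*Proof.* We induct on the number of orbit types, starting with $M=\emptyset$. With $Z$ as above,
$$\mathcal H_G(M^\delta)=\mathcal H_G((M\setminus Z)^\delta)\times\mathcal H_G(Z).$$
On the first factor, $\sigma_M$ is $\sigma_{M\setminus Z}$ followed by trivial extension.

We claim that $\mathrm{res}\circ\sigma_M$ is homotopic to the second projection $\mathrm{pr}_2$. Choose a tube $(T,p,q)$ for $\epsilon s_1$. Since $H$ is maximal, $p$ sends $T\cap Z$ into the summand $Z$ of $M^\delta$. The normal bundle of $Z$ has no nonzero vector of orbit type $(H)$. Hence $T\cap Z=s_1(Z)$, and $q=0$ there. Formula (4) now gives $\mathrm{res}\circ\sigma_M=(s_1)_*\mathrm{pr}_2\simeq\mathrm{pr}_2$.

In particular $\mathrm{res}$ is surjective on every $\pi_n$. For $n\ge1$, Proposition 6.3 gives an exact sequence
$$1\to\pi_n\mathcal H_G(M\setminus Z)\to\pi_n\mathcal H_G(M)\to\pi_n\mathcal H_G(Z)\to1.\tag{6}$$
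The map $\sigma_M$ sends the split sequence of the product to (6). Induction and the five lemma prove (a).

In case (b), the sequence (6) for $n=0$ is a sequence of monoids, exact as pointed sets. Its left term is a group by induction. Its right term is $\pi_0\mathcal H(Z/G)$ by Lemma 6.1. By the s-cobordism theorem and the sum formula for torsion, this monoid is the sum of the Whitehead groups of the components of $Z/G$. So it is a group too.

Given $x$ in the middle term, choose $y$ whose image is inverse to that of $x$. Then $xy$ and $yx$ come from the left term, so they are invertible, and hence so is $x$. Thus the five lemma applies for $n=0$ as well. A map of grouplike H-spaces that is an isomorphism on all homotopy groups at the unit is an equivalence. ∎

**Lemma 6.5.** *For tame $M$, the manifold $M\times V$ satisfies the hypotheses of Theorem 6.4(b) for a cofinal set of $V\subset\mathcal U$.*

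*Proof.* Let $V_0$ be any representation that contains $\mathfrak g\oplus\mathbb R^2$ and in which $M$ embeds. Here $\mathfrak g$ is the adjoint representation. The subspaces $V\cong V_0^{\oplus4}$ are cofinal. Each contains $\mathbb R^8$, so only the gap condition needs proof.

Let $y=(x,v)\in M\times V$ have isotropy group $H$. As $H$-representations,
$$T_xM\oplus V\cong\mathfrak g/\mathfrak h\oplus(\text{trivial})\oplus N_y,\qquad N_y^H=0.$$
Since $T_xM\subset V_0$, any irreducible summand of $N_y$ occurs in $V_0$, say with multiplicity $m\ge1$. It occurs at least $4m$ times on the left and at most $m$ times in $\mathfrak g/\mathfrak h$. So it occurs at least three times in $N_y$. Hence, for each $K\le H$, the dimension of $N_y^K$ is $0$ or at least $3$. ∎

## 7. Proofs of Theorems C and B

For a category $\mathcal C$ of $G$-manifolds, write $\mathcal C/X$ for the $\infty$-category of objects of $\mathcal C$ with a $G$-map to $X$.

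**Lemma 7.1.** *The functor $P\mapsto P/G$ gives an equivalence $\mathrm{Man}_G^{(H)}/X\simeq\mathrm{Man}/X^H_{hWH}$, natural in $X$.*

*Proof.* Put $\Gamma=WH$. The functor $P\mapsto P^H$ identifies $\mathrm{Man}^{(H)}_G$ with the category of tame free $\Gamma$-manifolds. Moreover $\mathrm{Map}_G(P,X)=\mathrm{Map}_\Gamma(P^H,X^H)$ is naturally the space of maps $P/G\to X^H_{h\Gamma}$ over $B\Gamma$. So it suffices to show that
$$\mathrm{Man}^{(H)}_G\to\mathrm{Man}/B\Gamma$$
is an equivalence.

It is essentially surjective because principal $\Gamma$-bundles over compact manifolds can be smoothed. It is fully faithful if the following square of simplicial sets of smooth families is homotopy cartesian:
$$\begin{array}{ccc}\mathrm{Man}_G(P,P')&\to&C^\infty_G(P,P')\\ \downarrow&&\downarrow\\ \mathrm{Man}(P/G,P'/G)&\to&C^\infty(P/G,P'/G).\end{array}$$
The square is cartesian, since a $G$-map $P\to P'$ is an embedding exactly when its quotient is. By homotopy invariance of principal bundles, the image of the right-hand map is a union of components. Over these it is the quotient by the free action of the simplicial gauge group of $P^H$. So it is a Kan fibration. ∎

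**Proof of Theorem C.** By Lemma 6.2, $i_!i^*\mathcal H_G(M)=\mathcal H_G(M^\delta)$, and the counit $i_!i^*\mathcal H_G\to\mathcal H_G$ is $\sigma$. By Corollary 5.2, Theorem 6.4(b) and Lemma 6.5, $a_!\sigma$ is an equivalence. Kan extensions compose, so we get a natural equivalence
$$\operatorname*{colim}_{P\in\mathrm{Pure}_G/X}\mathcal H_G(P)\xrightarrow{\ \simeq\ }\mathcal H_G^\infty(X).\tag{7}$$

The indexing category is the filtered union, over finite sets $\mathcal F$ of conjugacy classes, of the full subcategories of those $P$ whose orbit types lie in $\mathcal F$. Embeddings preserve orbit types, so this subcategory is
$$\prod_{(H)\in\mathcal F}\mathrm{Man}_G^{(H)}/X.$$
On it, $\mathcal H_G(P)=\prod_{(H)\in\mathcal F}\mathcal H_G(P_{(H)})$ by (5). Enlarging $\mathcal F$ inserts the empty manifold, and hence the base point, in the new factors.

Finite products of spaces preserve colimits in each variable. So the left side of (7) is
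$${\prod_{(H)}}'\ \operatorname*{colim}_{P\in\mathrm{Man}^{(H)}_G/X}\mathcal H_G(P).$$
By Lemmas 6.1 and 7.1, the factor indexed by $(H)$ is naturally the colimit of $\mathcal H$ over $\mathrm{Man}/X^H_{hWH}$. By definition this colimit is $\mathcal H^\infty(X^H_{hWH})$. ∎

**Proof of Theorem B(2) and (3).** Tame manifolds and smooth maps form a subcategory of $\mathrm{Span}_G$, equivalent to a full subcategory of $\mathcal S_G$. On this category, $a_!\mathcal H_G$ is left Kan extended from $\mathrm{Man}_G$. So it maps canonically to the restriction of $b_!\mathcal H_G$, and this map is an equivalence by Corollary 5.2. Thus $b_!\mathcal H_G$ extends $\mathcal H_G^\infty$ to $\mathrm{Span}_G$.

A correspondence $\kappa$ acts on $b_!\mathcal H_G$ by the colimit of the maps $\mathcal H_G(\kappa\times1_V)$. So (5) also holds for $\mathcal H_G^\infty$.

Let $\mathcal B_G$ be the $(2,1)$-category of spans of finite $G$-sets. Cartesian product is a functor $\mathcal B_G\times\mathrm{Span}_G\to\mathrm{Span}_G$. Hence
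$$\Lambda\mapsto\mathcal H_G^\infty(\Lambda\times M)$$
is a product-preserving functor on $\mathcal B_G$, depending functorially on $M$. Since $\mathcal B_G$ is semiadditive, it lifts uniquely to $E_\infty$-monoids [GGN, §2]. The addition is induced by the fold map.

These monoids are grouplike. Indeed, for $V$ as in Lemma 6.5, the embedding that defines the H-space structure of $\mathcal H_G(M\times V)$ covers the fold map of $M$. So $\pi_0\mathcal H_G^\infty(M)$ is a union of homomorphic images of groups.

We obtain an additive functor from $\mathcal B_G$ to connective spectra. Its value at $\Lambda=*$ proves (2).

For finite $G$, additive functors from $\mathcal B_G$ to spectra are the same as genuine $G$-spectra, with $K$-fixed points given by evaluation at $G/K$ ([GM]; see also [CMNN, Appendix A]). Taking the fibre over $eK$ gives an isomorphism $H_G(G/K\times M)\cong H_K(M)$, compatible with stabilization. The $G$-representations in $\mathcal U$ are cofinal among its $K$-representations. So $\mathcal H^\infty_G(G/K\times M)\simeq\mathcal H_K^\infty(M)$, which proves (3). ∎

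## 8. Proof of Theorem D

Let $\mathcal O_X$ be the $\infty$-category of orbits $G/H$ with a map to $X$. By Elmendorf's theorem [El], $G$-spaces over $X$ are presheaves on $\mathcal O_X$. For a small $\infty$-category $\mathcal I$, let $\mathcal C(\mathcal I)$ be the category of compact presheaves of spectra on $\mathcal I$. We define
$$A^G(X)=K(\mathcal C(\mathcal O_X)),$$
using connective $K$-theory. This is the stable form of Waldhausen's $K$-theory of finitely dominated retractive $G$-spaces over $X$. Using homotopy finite objects instead only replaces $\pi_0$ by a subgroup, which does not affect Theorem D.

The next statement is due to Badzioch and Dorabiała [BD] for finite $G$. Compare also the splitting for EI-categories in [Lü].

**Proposition 8.1.** $A^G(X)\simeq\bigoplus_{(H)}A(X^H_{hWH})$.

*Proof.* Every $G$-map $G/H\to G/H$ is an automorphism. So the orbits of type $(H)$ span a full subcategory of $\mathcal O_X$ that is an $\infty$-groupoid, namely $X^H_{hWH}$.

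For a finite set $\mathcal F$ of orbit types, let $\mathcal I_{\mathcal F}\subset\mathcal O_X$ be the corresponding full subcategory. Left Kan extension embeds $\mathcal C(\mathcal I_{\mathcal F})$ in $\mathcal C(\mathcal O_X)$, and the latter is the filtered union of these subcategories.

Let $(H)$ be maximal in $\mathcal F$, and put $\mathcal F'=\mathcal F\setminus\{(H)\}$. There are no $G$-maps from $G/H$ to orbits with type in $\mathcal F'$. So all mapping spectra from $\mathcal C(X^H_{hWH})$ to $\mathcal C(\mathcal I_{\mathcal F'})$ vanish. These two idempotent complete subcategories generate $\mathcal C(\mathcal I_{\mathcal F})$, so they form a semiorthogonal decomposition. The additivity theorem [W2] gives
$$K(\mathcal C(\mathcal I_{\mathcal F}))\simeq A(X^H_{hWH})\oplus K(\mathcal C(\mathcal I_{\mathcal F'})),$$
by means of the inclusions. Induct on $\mathcal F$, and use that $K$-theory preserves filtered colimits. ∎

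Let $\mathbf F(Y)$ be the fibre of Waldhausen's map of spectra $\Sigma^\infty_+Y\to A(Y)$. The stable parametrized h-cobordism theorem [WJR, Theorems 0.1 and 0.3] gives
$$\mathcal H^\infty(Y)\simeq\Omega^\infty\mathbf F(Y)\tag{8}$$
for compact smooth manifolds $Y$. The equivalence is compatible, up to homotopy, with stabilization and with codimension zero embeddings.

It follows that (8) holds for every countable CW complex $Y$. Indeed, $Y$ is the homotopy colimit of a sequence of compact codimension zero submanifolds $Q_i\subset\mathbb R^{n_i}$, with maps given by embeddings $Q_i\times[0,1]^{n_{i+1}-n_i}\to Q_{i+1}$. Both sides of (8) preserve sequential colimits. The sequence may start with a thickening of any given finite complex mapping to $Y$.

**Proof of Theorem D.** If $X$ is countable, each $X^H_{hWH}$ has the homotopy type of a countable complex. Theorem C and (8) give
$$\mathcal H_G^\infty(X)\simeq{\prod_{(H)}}'\ \Omega^\infty\mathbf F(X^H_{hWH})\simeq\Omega^\infty\bigoplus_{(H)}\mathbf F(X^H_{hWH}).$$
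By Proposition 8.1, the last sum is the fibre of a map $\Sigma^\infty_+\mathrm{Orb}(X)\to A^G(X)$. This is the asserted sequence.

Now let $d=\dim G>0$ and $M=G$. Then $\mathrm{Orb}(M)\simeq*$. So $\mathcal H_G^\infty(M)\simeq\mathcal H^\infty(*)$, which is simply connected by the h-cobordism theorem and Cerf's pseudoisotopy theorem [Ce]. Also
$$\pi_1A^G(M)=\pi_1A(*)=K_1(\mathbb Z)=\mathbb Z/2.$$
The Wirthmüller isomorphism [LMS, II.6] gives $(\Sigma^\infty_GG_+)^G\simeq\Sigma^d\mathbb S$. A fibre sequence (1) would therefore force $\pi_1\Sigma^d\mathbb S\cong\mathbb Z/2$. But this group is $\mathbb Z$ for $d=1$ and $0$ for $d\ge2$. ∎

## 9. A stable range

The loop space $\Omega\mathcal H_G(M)$ is the space of equivariant concordances of $\bar M$. Igusa's theorem [Ig] says that $\Omega\mathcal H(Q)\to\Omega\mathcal H^\infty(Q)$ is $k$-connected if $\dim Q\ge\max(2k+7,3k+4)$.

**Lemma 9.1.** *An $m$-connected map, $m\ge2$, from a finite complex to a countable one induces an $(m-2)$-connected map on $\Omega\mathcal H^\infty$.*

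*Proof.* It induces an $m$-connected map on $\Sigma^\infty_+$, and also on $A$ by [W1, §2]. Apply (8) and the remarks after it. ∎

**Corollary 9.2.** *For every tame $M$, the stabilization map $\Omega\mathcal H_G(M)\to\Omega\mathcal H_G^\infty(M)$ is the weak product of maps*
$$\theta_H:\Omega\mathcal H(M_{(H)}/G)\to\Omega\mathcal H^\infty(M^H_{hWH}).$$
*For $k\ge0$, the map $\theta_H$ is $k$-connected if both of the following hold:*

* *every component of $M_{(H)}/G$ has dimension at least $\max(2k+7,3k+4)$;*
* *the points of $M^H$ with isotropy larger than $H$ have codimension at least $k+3$ in $M^H$.*

*Proof.* Apply Theorem 6.4(a), and evaluate the equivalence (7) on the object $M^\delta\to M$. This gives the decomposition. It also shows that $\theta_H$ is ordinary stabilization followed by the map induced by
$$M_{(H)}/G\simeq(M_H)_{hWH}\to M^H_{hWH},$$
where $M_H$ is the set of points with isotropy exactly $H$.

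The complement of $M_H$ in $M^H$ is a finite union of submanifolds of codimension at least $k+3$. So the displayed map is $(k+2)$-connected. Apply Igusa's theorem and Lemma 9.1. ∎

The estimate is stated one factor at a time because $M$ has finitely many strata, while $M^H$ can be nonempty for infinitely many $(H)$.
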